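\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathscr J}
\newcommand{\CC}{\mathscr C}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Long Time $\W_0$-$\widetilde{\W}_1$ Type Propagation of Chaos from a Single Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
A short proof is given of the theorem of Huang, Yang and Yuan on long time propagation of chaos in total variation, for mean field systems driven by multiplicative Brownian noise or by additive $\alpha$-stable noise with $\alpha>1$. One reflection coupling is tested against two concave functions. The first controls the mean distance between coupled particles. The second shrinks self-similarly in time and turns this control into a total variation bound. No Duhamel formula, Kolmogorov equation, gradient estimate or approximation of the drift is needed, and the condition on the interaction is weaker than the original one.
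\end{abstract}

\section{Introduction}

For $p\ge1$, write $\mathscr P_p$ for the probability measures on a Euclidean space with finite $p$-th moment. We compare laws of $k$ particles in $\R^d$ through
$$\widetilde\W_1(\mu,\nu)=\inf\sum_{i=1}^k\E|X^i-Y^i|,\qquad \|\mu-\nu\|_{var}=2\W_0(\mu,\nu)=\sup_{\|F\|_\infty\le1}|\mu(F)-\nu(F)|.$$
The infimum runs over all couplings $(X,Y)$ of $\mu$ and $\nu$, and it is attained. The supremum does not change if only Lipschitz functions $F$ are admitted.

Given independent copies $Z^1,\dots,Z^N$ of a L\'evy process, we study the particle system
\begin{equation}\label{IPS}
\dd Y^i_t=b^{(0)}(Y^i_t)\dd t+\frac1N\sum_{m=1}^Nb^{(1)}(Y^i_t,Y^m_t)\dd t+\Sigma(Y^i_{t-})\dd Z^i_t,\quad 1\le i\le N,
\end{equation}
started from an exchangeable law $\mu_0^N\in\mathscr P_1$, together with the independent McKean-Vlasov particles
\begin{equation}\label{MV}
\dd X^i_t=b^{(0)}(X^i_t)\dd t+\int b^{(1)}(X^i_t,y)\mu_t(\dd y)\dd t+\Sigma(X^i_{t-})\dd Z^i_t,\quad 1\le i\le N,
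\end{equation}
started from $\mu_0^{\otimes N}$. Here $\mu_t$ is the law of $X_t^i$, and the interaction satisfies
\begin{equation}\label{Lip}
|b^{(1)}(x,y)-b^{(1)}(x',y')|\le K_b(|x-x'|+|y-y'|).
\end{equation}
Both systems are taken to be well-posed, the second among solutions with locally bounded first moment. This is standard in the settings of Sections 3 and 4. Let $\mu_t^{k,N}$ be the law of $(Y^1_t,\dots,Y^k_t)$, and put $w_0=N^{-1}\widetilde\W_1(\mu_0^N,\mu_0^{\otimes N})$.

On bounded time intervals, synchronous coupling compares the two systems when the coefficients are Lipschitz \cite{SZ}. For Brownian noise, relative entropy gives total variation bounds \cite{JW}, which can be sharp and uniform in time \cite{LL}, provided the initial relative entropy is finite. When $b^{(0)}$ is dissipative only at long distance, uniform bounds in $\widetilde\W_1$ come from reflection coupling \cite{LR,CL}, applied particle by particle and switched off near the diagonal \cite{E,DEGZ}; see also \cite{W15}, and \cite{LMW} for jump noise.

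Huang, Yang and Yuan \cite{HYY} showed that a small initial error in $\widetilde\W_1$ suffices for a uniform bound in total variation:
\begin{equation}\label{main}
\|\mu_t^{k,N}-\mu_t^{\otimes k}\|_{var}\le ck\Big\{\e^{-\lambda t}w_0+\big(1+\mu_0(|\cdot|^{1+\delta})^{\frac1{1+\delta}}\big)N^{-\frac\delta{1+\delta}}\Big\},\quad t\ge1,\ 1\le k\le N.
\end{equation}
This is their Theorem 3.2 for Brownian noise and their Theorem 4.1 for stable noise. (Statements and numbers refer to the arXiv version.) They first obtain a $\widetilde\W_1$ bound by an asymptotic coupling. They then pass to total variation by a Duhamel formula for tensor powers of a decoupled semigroup, a tool also used in \cite{H}. The second stage needs backward Kolmogorov equations, a Yosida approximation of $b^{(0)}$, gradient estimates from other papers, and a further, synchronous coupling.

We show that this stage can be dropped, because the coupling used for $\widetilde\W_1$ already yields \eqref{main}. Let $r_s$ be the distance between two coupled particles, and let $\alpha$ be the index of the noise, with $\alpha=2$ in the Brownian case. We apply It\^o's formula to $\Phi(r_s/a_s)$, where $\Phi$ is concave and $a_s$ is of order $(t-s)^{1/\alpha}$. At time $t$ this quantity detects whether the particles differ. The concavity of $\Phi$ compensates for the shrinking of $a_s$. All drift terms carry the factor $1/a_s$, which is integrable because $\alpha>1$.

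Time-dependent concave comparison functions are a known way to prove Lipschitz regularization for parabolic equations \cite{AC,PP}. Total variation bounds between two diffusions with different drifts were obtained by sticky coupling in \cite{EZ}, where an extension to particle systems is suggested, and by approximate reflection coupling in \cite[Section 3.4]{CCDE}. Reflecting only jumps that are small relative to the current distance is an idea of \cite{JWang}; see also \cite{LSW}. Our contribution is to run the comparison argument along the $N$-particle coupling, where the difference of the drifts is controlled only in mean, and to do so for both noises at once.

Section 2 contains the general argument. Sections 3 and 4 supply the coupling and the two test functions for Brownian and stable noise, and so prove both theorems of \cite{HYY} in full. The Appendix proves the law of large numbers that they need. It also records a short proof of the conditional criterion \cite[Theorem 2.1]{HYY}, which our Theorem \ref{T} replaces.

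\section{A general result on total variation from a single coupling}

Fix $\alpha\in(1,2]$. Let $\CC$ be the set of concave nondecreasing functions $\phi$ on $[0,\infty)$ with $\phi(0)=0$ and $\phi'(0)=1$, of class $C^1$ if $\alpha<2$ and $C^2$ if $\alpha=2$. Such functions satisfy $0\le\phi'\le1$, $\phi(r)\le r$ and $\phi(1)>0$.

The drift will be described by a function $\kappa:[0,\infty)\to(-\infty,K]$, where $K\ge0$. The noise will be described by an operator $\J$, acting in the variable $r$, with the scaling property
\begin{equation}\label{scale}
\J[\phi(\cdot/a)](r)=a^{-\alpha}(\J\phi)(r/a),\quad \phi\in\CC,\ a>0.
\end{equation}
For solutions $Y$ of \eqref{IPS} and $X$ of \eqref{MV} on one filtered probability space, set $r^i_s=|X^i_s-Y^i_s|$ and
\begin{align*}
D^i_s&=\int b^{(1)}(X^i_s,y)\mu_s(\dd y)-\frac1N\sum_{m=1}^Nb^{(1)}(Y^i_s,Y^m_s),\\
\eta^i_s&=\Big|\int b^{(1)}(X^i_s,y)\mu_s(\dd y)-\frac1N\sum_{m=1}^Nb^{(1)}(X^i_s,X^m_s)\Big|.
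\end{align*}
The number $\Delta_N=\sup_{s\ge0}\E\eta^1_s$ depends only on the law of $X$.

Below, $M$ is a local martingale that may change from line to line. We take expectations only in inequalities $\dd S\le g\,\dd s+\dd M$ with $S,g\ge0$, where localization and Fatou's lemma remove $M$.

\begin{thm}\label{T}
Suppose that the following three conditions hold.
\begin{enumerate}
\item[(i)] For each $\vv\in(0,1)$ there are a function $\theta:[0,\infty)\to[0,1]$ with $r(1-\theta(r))\le\vv$, and a coupling $(X,Y)$ with $\sum_i\E r^i_0=Nw_0$, such that
\begin{equation}\label{Ito}
\dd u(s,r^i_s)\le\big\{\partial_su+\kappa(r)r\,\partial_ru+\theta(r)\J u\big\}(s,r^i_s)\,\dd s+\frac{|D^i_s|}{a_s}\,\dd s+\dd M_s
\end{equation}
whenever $u(s,r)=\phi(r/a_s)$ with $\phi\in\CC$ and $a$ a positive $C^1$ function of time.
\item[(ii)] There are $f\in\CC$, $q>0$ and $\Lambda>2K_b$ with $f'\ge q$ and $\kappa(r)rf'(r)+\J f(r)\le-\Lambda r$.
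\item[(iii)] There are $\Phi\in\CC$ and $c_0>0$ with $\J\Phi(x)\le-c_0x\Phi'(x)$.
\end{enumerate}
Then, with $\lambda=\Lambda-2K_b$ and a constant $c$ depending only on $\alpha,K,K_b,q,\Lambda,c_0,\Phi(1)$,
$$\|\mu_t^{k,N}-\mu_t^{\otimes k}\|_{var}\le ck\big(\e^{-\lambda t}w_0+\Delta_N\big),\quad t\ge1,\ 1\le k\le N.$$
\end{thm}

\begin{rem}
A total variation bound for $N$ particles does not gain a factor $k/N$ when restricted to $k$ of them, as noted in \cite[Remark 2.2]{HYY}. We bound instead the expected fraction of indices at which the two systems differ, and this does pass to marginals.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T}]
Fix $t\ge1$ and $\vv\in(0,1)$, and take the coupling in (i). A bar denotes the average over $i$, and $C$ denotes constants with the same dependence as $c$. By \eqref{Lip},
\begin{equation}\label{D}
\frac1N\sum_{i=1}^N|D^i_s|\le2K_b\bar r_s+\bar\eta_s,\qquad \E\bar\eta_s\le\Delta_N.
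\end{equation}

(1) \emph{The mean distance.} By (ii),
$$\kappa rf'+\theta\J f\le-\theta\Lambda r+(1-\theta)Kr\le-\Lambda r+(K+\Lambda)\vv.$$
Let $S_s=\frac1N\sum_if(r^i_s)$, so that $q\bar r_s\le S_s\le\bar r_s$. Then \eqref{Ito} with $u=f$, together with \eqref{D}, gives
$$\dd S_s\le\{-\lambda S_s+\bar\eta_s+(K+\Lambda)\vv\}\dd s+\dd M_s.$$
Multiplying by $\e^{\lambda s}$ and taking expectations, we obtain
\begin{equation}\label{W1}
\E\bar r_s\le C(\e^{-\lambda s}w_0+\Delta_N+\vv),\quad s\ge0.
\end{equation}

(2) \emph{The fraction of particles that differ.} For $s\le t$, let
$$a_s=\big(\vv^{\alpha/4}+\alpha c_0(t-s)\big)^{1/\alpha},\qquad u(s,r)=\Phi(x),\quad x=r/a_s.$$
Since $a_s'=-c_0a_s^{1-\alpha}$, we have $\partial_su=c_0a_s^{-\alpha}x\Phi'(x)$. Hence $\J u\le-\partial_su$ by \eqref{scale} and (iii). As $a_s\ge a_t=\vv^{1/4}$ and $\alpha\le 2$,
$$\partial_su+\theta\J u\le(1-\theta)\partial_su\le c_0a_s^{-1-\alpha}(1-\theta)r\le c_0\vv^{1/4}.$$
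Moreover $\kappa r\partial_ru\le Kr/a_s$, $u(s,r)\le r/a_s$, and $u(t,r)\ge\Phi(1)$ for $r\ge\vv^{1/4}$. Integrate \eqref{Ito} over $[t-1,t]$, average over $i$ and use \eqref{D}:
$$\frac{\Phi(1)}N\sum_{i=1}^N\PP(r^i_t\ge\vv^{1/4})\le\frac{\E\bar r_{t-1}}{a_{t-1}}+\int_{t-1}^t\frac{(K+2K_b)\E\bar r_s+\Delta_N}{a_s}\,\dd s+c_0\vv^{1/4}.$$
We have $1/a_s\le C(t-s)^{-1/\alpha}$, which is integrable. So \eqref{W1} yields
\begin{equation}\label{Ham}
\frac1N\sum_{i=1}^N\PP(r^i_t\ge\vv^{1/4})\le C(\e^{-\lambda t}w_0+\Delta_N+\vv^{1/4}).
\end{equation}

(3) \emph{Conclusion.} Let $A$ consist of $k$ indices for which the probabilities in \eqref{Ham} are smallest. By exchangeability, $(Y^i_t)_{i\in A}$ has law $\mu_t^{k,N}$, while $(X^i_t)_{i\in A}$ has law $\mu_t^{\otimes k}$. If $\|F\|_\infty\le1$ and $F$ is $L$-Lipschitz in each variable, then
$$|\mu_t^{k,N}(F)-\mu_t^{\otimes k}(F)|\le kL\vv^{1/4}+\frac{2k}N\sum_{i=1}^N\PP(r^i_t\ge\vv^{1/4}).$$
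The left side does not depend on $\vv$. Insert \eqref{Ham}, let $\vv\to0$, and take the supremum over $F$.
\end{proof}

\section{Application to Brownian noise}

Here $\alpha=2$, and the noise term of particle $i$ at position $x$ is $\sqrt\beta\,\dd W^i_t+\sigma(x)\dd B^i_t$. The constant $\beta$ is positive, and all $W^i$ and $B^i$ are independent Brownian motions, of dimensions $d$ and $n$ respectively. Besides \eqref{Lip}, we assume the following.

\begin{enumerate}
\item[{\bf(A)}] The drift $b^{(0)}$ is continuous, and for all $x,y\in\R^d$,
$$\la x-y,b^{(0)}(x)-b^{(0)}(y)\ra\le\gamma(|x-y|)|x-y|,\qquad\tfrac12\|\sigma(x)-\sigma(y)\|_{HS}^2\le K_\sigma|x-y|^2.$$
Here $\gamma(r)/r$ equals $K_1\ge0$ for $r\le R$, equals $-K_2<0$ for $r\ge2R$, and is affine in between, for some $R>0$.
\end{enumerate}
Set
$$\kappa(r)=\frac{\gamma(r)}r+K_\sigma,\qquad I=\int_0^\infty s\exp\Big(\frac1{2\beta}\int_0^sv\kappa(v)\dd v\Big)\dd s.$$
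The function $\kappa$ is continuous and nonincreasing, and $I<\infty$ exactly when $K_2>K_\sigma$.

\begin{thm}\label{TB}
Assume {\bf(A)} and $K_b<\beta/I$. Let $\delta\in(0,1)$ and $\mu_0\in\mathscr P_{1+\delta}$. Then \eqref{main} holds with $\lambda=2\beta/I-2K_b$ and a constant $c$ independent of $t,k,N,\mu_0,\mu_0^N$.
\end{thm}

\begin{rem}
The hypothesis of \cite[Theorem 3.2]{HYY} is $K_b<2\beta^2/\{(K_2-K_\sigma)I^2\}$. It implies ours, because $I\ge2\beta/(K_2-K_\sigma)$ by \eqref{G} below. That statement uses one letter for the prefactor and the exponential rate. They are two constants, as in its proof.
\end{rem}

\begin{proof}[Proof of Theorem \ref{TB}]
We verify (i)--(iii) for $\J\phi=2\beta\phi''$.

(1) \emph{The coupling.} We reflect in $\R^{d+1}$, where the mirror can be chosen smoothly. Add an independent Brownian coordinate to each $W^i$ to get $\widetilde W^i$, and let
$$\ell(v)=\sqrt{|v|^2+\vv^2},\qquad\mathbf n(v)=(v,\vv)/\ell(v)\in\R^{d+1},\quad v\in\R^d.$$
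Choose $(X_0,Y_0)$ optimal for $\widetilde\W_1$ and independent of the noise. Drive $X^i$ by $(W^i,B^i)$ and $Y^i$ by $(\widehat W^i,B^i)$, where
$$U^i=X^i-Y^i,\qquad\dd\xi^i=\la\mathbf n(U^i),\dd\widetilde W^i\ra,\qquad\dd\widehat W^i=\dd W^i-\frac{2U^i}{\ell(U^i)}\dd\xi^i.$$
With $\mu_t$ given, this is an SDE for $(X,Y)$. Its diffusion coefficient is Lipschitz, and its drift is continuous and one-sided Lipschitz. Such an equation has a unique global strong solution \cite[Theorem 3.1.1]{PR}. The process $\widehat W^i$ consists of the first $d$ coordinates of $\int(\mathrm{Id}-2\mathbf n\otimes\mathbf n)(U^i)\dd\widetilde W^i$, and this matrix is orthogonal. By L\'evy's characterization, all $\widehat W^i$ and $B^i$ are independent Brownian motions, so $Y$ solves \eqref{IPS}.

Dropping the index $i$, we have
$$\dd U=\{b^{(0)}(X)-b^{(0)}(Y)+D\}\dd s+\frac{2\sqrt\beta\,U}{\ell(U)}\dd\xi+\{\sigma(X)-\sigma(Y)\}\dd B.$$
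The diffusion coefficient is $O(|U|)$ for fixed $\vv$, so It\^o's formula for $r=|U|$ has no extra term at the origin. (Apply it to $\sqrt{|U|^2+h}$ and let $h\downarrow0$ by dominated convergence.) The $\dd\xi$ term is parallel to $U$ and gives no second order contribution. The $\dd B$ term contributes at most $K_\sigma r$. Since $\xi$ is a Brownian motion orthogonal to $B$,
$$\dd r\le\{\kappa(r)r+|D|\}\dd s+\dd M,\qquad\dd\la M\ra\ge4\beta\theta(r)\dd s,\qquad\theta(r)=\frac{r^2}{r^2+\vv^2}.$$
Clearly $r(1-\theta(r))\le\vv$. As $0\le\partial_ru\le1/a_s$ and $\partial_r^2u\le0$, It\^o's formula gives \eqref{Ito}.

(2) \emph{The function $f$.} We use the function of \cite{HYY}, which is of the type introduced in \cite{CW}. Let
$$G(r)=\int_r^\infty s\exp\Big(\frac1{2\beta}\int_r^sv\kappa(v)\dd v\Big)\dd s,\qquad\text{so that}\quad r\kappa G+2\beta G'=-2\beta r,\quad G(0)=I.$$
Substitute $s^2=r^2+2y$ and $v^2=r^2+2z$, and use $\kappa\ge K_\sigma-K_2$:
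\begin{equation}\label{G}
G(r)=\int_0^\infty\exp\Big(\frac1{2\beta}\int_0^y\kappa\big(\sqrt{r^2+2z}\big)\dd z\Big)\dd y\ge\frac{2\beta}{K_2-K_\sigma}.
\end{equation}
This formula also shows that $G$ is nonincreasing, because $\kappa$ is. So $f(r)=I^{-1}\int_0^rG$ satisfies (ii) with $\Lambda=2\beta/I$.

(3) \emph{The function $\Phi$.} Condition (iii) holds with equality for $\Phi(x)=\int_0^x\e^{-y^2/2}\dd y$ and $c_0=2\beta$.

Finally, $2K_b<2\beta/I\le K_2-K_\sigma$ by \eqref{G}, so Lemma \ref{LLN} bounds $\Delta_N$. Theorem \ref{T} now gives \eqref{main}.
\end{proof}

\section{Application to $\alpha$-stable noise}

Now let $\alpha\in(1,2)$ and $\Sigma=\mathrm{Id}$. Each $Z^i$ has generator $-(-\Delta)^{\alpha/2}$ and L\'evy measure $\nu(\dd z)=c_{d,\alpha}|z|^{-d-\alpha}\dd z$. Put $J=\nu(\{z:2|z_1|>1\})$. By rotation invariance and scaling, for every unit vector $e$,
\begin{equation}\label{proj}
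\text{the image of $\nu$ under $z\mapsto2\la z,e\ra$ is }\ \tfrac12\alpha J|y|^{-1-\alpha}\dd y.
\end{equation}
Besides \eqref{Lip}, we assume the following.

\begin{enumerate}
\item[{\bf(B)}] The drift $b^{(0)}$ is continuous, and $\la x-y,b^{(0)}(x)-b^{(0)}(y)\ra\le\kappa(|x-y|)|x-y|^2$. Here $\kappa=K_1\ge0$ on $[0,\ell_0]$ and $\kappa=-K_2<0$ on $(\ell_0,\infty)$, for some $\ell_0>0$.
\end{enumerate}
Set $q=\exp\{-8(K_1+K_2)\ell_0^\alpha/J\}$.

\begin{thm}\label{TS}
Assume {\bf(B)} and $K_b<qK_2/2$. Let $\delta\in(0,\alpha-1)$ and $\mu_0\in\mathscr P_{1+\delta}$. Then \eqref{main} holds with $\lambda=qK_2-2K_b$ and a constant $c$ independent of $t,k,N,\mu_0,\mu_0^N$.
\end{thm}

\begin{rem}
The hypothesis of \cite[Theorem 4.1]{HYY} is $K_b<2c_1^2K_2/(1+c_1)^2$. Evaluating the integral that defines their $c_1$ gives
$$c_1=\exp\Big\{-\frac{4(K_1+K_2)(2\ell_0)^2}{(1-\eta)\,\tilde c\,(\kappa_0\wedge2\ell_0)^{2-\alpha}}\Big\}.$$
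Here $\eta\in(0,1)$, and $\tilde c,\kappa_0>0$ are such that $\nu\wedge(\delta_x*\nu)$ has mass at least $\tilde c|x|^{-\alpha}$ for $0<|x|\le\kappa_0$. Splitting $\R^d$ along the bisector of $0$ and $x$ shows that this mass is $2\nu(\{z:2z_1>|x|\})=J|x|^{-\alpha}$. Hence $\tilde c\le J$, and $c_1\le\exp\{-4(K_1+K_2)(2\ell_0)^\alpha/J\}\le q$. Since $2c_1^2/(1+c_1)^2\le c_1/2$, their hypothesis implies ours.
\end{rem}

\begin{proof}[Proof of Theorem \ref{TS}]
We verify (i)--(iii) for the operator given by $\J\phi(0)=0$ and
$$\J\phi(r)=\frac{\alpha J}{2r^\alpha}\int_{1/2}^1\{\phi(r+hr)+\phi(r-hr)-2\phi(r)\}\frac{\dd h}{h^{1+\alpha}},\quad r>0.$$
It satisfies \eqref{scale}, and $\J\phi\le0$ for concave $\phi$.

(1) \emph{The coupling.} For $v,z\in\R^d$, with $e=v/|v|$, let
$$T_vz=\begin{cases}z-2\la z,e\ra e,&\text{if }|v|\ge\vv\text{ and }|v|/2\le2|\la z,e\ra|\le|v|,\\ z,&\text{otherwise.}\end{cases}$$
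The map $T_v$ reflects a symmetric set onto itself and fixes the rest. So it is odd and preserves $\nu$. It moves only points with $|z|\ge\vv/4$.

Choose $(X_0,Y_0)$ as in Section 3. Drive $X^i$ by $Z^i$, and drive $Y^i$ by
$$\widehat Z^i_t=Z^i_t+\sum_{s\le t}\big(T_{U^i_{s-}}\Delta Z^i_s-\Delta Z^i_s\big),\qquad U^i=X^i-Y^i.$$
Jumps of size at least $\vv/4$ are finite in number on bounded intervals. So $Y$ is constructed by solving \eqref{IPS} from one such jump to the next.

Let $\widetilde{\mathcal N}^i$ be the compensated jump measure of $Z^i$. Since $T_v$ is odd, the sum above has zero compensator, and therefore $\widehat Z^i_t=\int_0^t\!\int T_{U^i_{s-}}z\,\widetilde{\mathcal N}^i(\dd s,\dd z)$. Since $T_v$ preserves $\nu$, It\^o's formula shows that $\exp\sum_j\{\mathrm i\la\xi_j,\widehat Z^j_t\ra+t|\xi_j|^\alpha\}$ is a martingale for all $\xi_1,\dots,\xi_N\in\R^d$. Thus the $\widehat Z^i$ are independent stable processes in the given filtration, and $Y$ solves \eqref{IPS}.

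Between reflected jumps, $r=|U^i|$ is absolutely continuous, with $r'\le\kappa(r)r+|D^i|$ almost everywhere. A reflected jump changes $r$ to $r+y$, where $y=2\la z,e\ra$ and $r/2\le|y|\le r$. By \eqref{proj}, the jumps of $u(s,r_s)$ have compensator $1_{\{r_s\ge\vv\}}\J u(s,r_s)\dd s$. This proves \eqref{Ito} with $\theta=1_{[\vv,\infty)}$.

(2) \emph{The function $f$.} If $\phi'(x)=\e^{-\zeta x}$ on $[0,2r]$ for some $\zeta>0$, then
\begin{equation}\label{cosh}
\J\phi(r)=-\frac{\alpha J\phi'(r)}{\zeta r^\alpha}\int_{1/2}^1\{\cosh(\zeta hr)-1\}\frac{\dd h}{h^{1+\alpha}}\le-\frac J4\zeta r^{2-\alpha}\phi'(r).
\end{equation}
The inequality uses $\cosh x-1\ge x^2/2$ and $\alpha h^{1-\alpha}\ge1$. Simplifying the exponential profile of \cite{LW,HYY}, we take
$$\zeta=4(K_1+K_2)\ell_0^{\alpha-1}/J,\qquad f(r)=\int_0^r\e^{-\zeta(x\wedge2\ell_0)}\dd x.$$
Then $f'\ge q$. For $r\le\ell_0$, \eqref{cosh} gives $\J f\le-(K_1+K_2)rf'$. For $r>\ell_0$, we have $\J f\le0$. In both cases
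$$\kappa rf'+\J f\le-K_2rf'\le-qK_2r,$$
which is (ii) with $\Lambda=qK_2$.

(3) \emph{The function $\Phi$.} For $\Phi(x)=1-\e^{-x}$, the identity in \eqref{cosh} gives
$$\J\Phi(x)\le-\frac J2\,\frac{\cosh(x/2)-1}{x^{1+\alpha}}\,x\Phi'(x).$$
The fraction containing $\cosh$ tends to infinity as $x\to0$ and as $x\to\infty$. It therefore has a positive lower bound, and (iii) follows.

Finally, $2K_b<K_2$, so Lemma \ref{LLN} bounds $\Delta_N$. Theorem \ref{T} now gives \eqref{main}.
\end{proof}

\appendix
\section{Appendix}

One Taylor estimate gives both a uniform moment bound and the law of large numbers. Step (2) below is a form of the von Bahr-Esseen inequality \cite{BE}.

\begin{lem}\label{LLN}
Assume {\bf(A)}, or assume {\bf(B)} and put $K_\sigma=0$. Let $1<p<\alpha$, $\mu_0\in\mathscr P_p$ and $2K_b<K_2-K_\sigma$. Then, for a constant $C$ independent of $N$ and $\mu_0$,
$$\Delta_N\le C\big(1+\mu_0(|\cdot|^p)^{1/p}\big)N^{\frac1p-1}.$$
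\end{lem}

\begin{proof}
Let $\varrho(x)=(1+|x|^2)^{1/2}$ and $V=\varrho^p$. Then $\nabla V=p\varrho^{p-2}x$ and $0\le\nabla^2V\le p\varrho^{p-2}\mathrm{Id}$. If $s_0\in\R$ minimizes $|x+sz|$, then $\varrho(x+sz)\ge1\vee(|s-s_0||z|)$. Since $-1<p-2<0$, Taylor's formula gives
\begin{equation}\label{Tay}
0\le V(x+z)-V(x)-\la\nabla V(x),z\ra\le p|z|^2\int_0^1\varrho(x+sz)^{p-2}\dd s\le C(|z|^2\wedge|z|^p).
\end{equation}

(1) \emph{Moments.} Put $m_t=\mu_t(|\cdot|)$, $v_t=\mu_t(V)$ and $\chi=K_2-K_\sigma-2K_b>0$. The assumptions give
$$\la x,b^{(0)}(x)\ra\le-K_2\varrho^2+C\varrho,\qquad\Big|\int b^{(1)}(x,y)\mu_t(\dd y)\Big|\le C+K_b(\varrho+m_t).$$
The noise part of the generator $\mathscr L_t$ of $X^1$, applied to $V$, is at most $pK_\sigma\varrho^p+C\varrho^{p-1}$. In the Brownian case this follows from the Hessian bound. In the stable case it follows from \eqref{Tay}, whose right side is $\nu$-integrable because $p<\alpha$. By Young's inequality,
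$$\mathscr L_tV\le-p(\chi+K_b)\varrho^p+(pK_bm_t+C)\varrho^{p-1}\le-(\chi+K_b)V+K_bm_t^p+C.$$
It\^o's formula for $\e^{(\chi+K_b)t}V(X^1_t)$ then yields
$$\sup_{t\le T}v_t\le v_0+\frac{K_b\sup_{t\le T}m_t^p+C}{\chi+K_b}<\infty.$$
Since $m_t^p\le v_t$ and $v_0\ge1$, we conclude that $\sup_{t\ge0}v_t\le Cv_0$.

(2) \emph{Averaging.} Fix $t$, and let $\xi_j=b^{(1)}(X^1_t,X^j_t)-\int b^{(1)}(X^1_t,y)\mu_t(\dd y)$. By \eqref{Lip}, $|\xi_j|\le K_b(|X^j_t|+m_t)$, so $\E|\xi_j|^p\le Cv_0$. For $j\ge2$, $\xi_j$ has mean zero given $X^1_t,\dots,X^{j-1}_t$. Add $\xi_2,\dots,\xi_N$ one at a time in \eqref{Tay}. The linear terms have zero expectation, so
$$\E|\xi_2+\dots+\xi_N|^p\le\E V(\xi_2+\dots+\xi_N)\le1+CNv_0.$$
Therefore $N\E\eta^1_t\le\E|\xi_1|+(1+CNv_0)^{1/p}\le C(Nv_0)^{1/p}$. As $v_0\le1+\mu_0(|\cdot|^p)$, the lemma follows.
\end{proof}

For completeness we record the criterion \cite[Theorem 2.1]{HYY}, which is not used above. It takes the Duhamel formula and the gradient estimate as hypotheses, and it does not need \eqref{Lip}. The proof is that of \cite{HYY}, condensed. The hypotheses are required for all initial laws, as they are in that proof, which restarts both systems at time $t-1$.

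Let $P_{s,t}$ be the transition operators of one equation in \eqref{MV} with the curve $(\mu_t)$ frozen, assumed well-posed. Fix $p\ge1$, write $Y^{[k]}=(Y^1,\dots,Y^k)$, and set
\begin{gather*}
w_t=N^{-1}\widetilde\W_1(\mu_t^{N,N},\mu_t^{\otimes N}),\qquad h_t=1+\mu_t(|\cdot|^p)^{1/p},\\
H^i_s=\frac1N\sum_{m=1}^Nb^{(1)}(Y^i_s,Y^m_s)-\int b^{(1)}(Y^i_s,y)\mu_s(\dd y).
\end{gather*}

\begin{prp}
Suppose that there are a constant $C$ and nonnegative functions $\varphi,g,\epsilon,\Delta,\tilde\Delta$, with $\varphi$ integrable on $(0,1]$ and $g$ increasing, such that the following hold for all $\mu_0\in\mathscr P_p$ and all exchangeable $\mu_0^N\in\mathscr P_1$.
\begin{enumerate}
\item[(a)] For $1\le k\le N$ and $F\in C_b^2((\R^d)^k)$ with $\|F\|_\infty\le1$,
$$\mu_t^{k,N}(F)-\mu_0^{k,N}(P_{0,t}^{\otimes k}F)=\sum_{i=1}^k\int_0^t\E\big\la H^i_s,\nabla_iP_{s,t}^{\otimes k}F(Y^{[k]}_s)\big\ra\dd s.$$
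\item[(b)] $|\nabla P_{s,t}\psi|\le\varphi((t-s)\wedge1)\|\psi\|_\infty$ for $s<t$ and bounded measurable $\psi$.
\item[(c)] $\E|H^1_s|\le g(s)\{w_0+h_0\Delta(N)\}$.
\item[(d)] $w_t\le\epsilon(t)w_0+h_0\tilde\Delta(N)$ and $h_t\le Ch_0$.
\end{enumerate}
Then, for $t\ge1$, $1\le k\le N$ and a constant $c$ independent of $t,k,N$,
$$\|\mu_t^{k,N}-\mu_t^{\otimes k}\|_{var}\le ck\big\{\epsilon(t-1)w_0+h_0(\Delta(N)+\tilde\Delta(N))\big\}.$$
\end{prp}

\begin{proof}
Applying (b) in the $i$-th variable gives $|\nabla_iP_{s,1}^{\otimes k}F|\le\varphi(1-s)$. Also $\mu_1^{\otimes k}(F)=\mu_0^{\otimes k}(P_{0,1}^{\otimes k}F)$ and $\widetilde\W_1(\mu_0^{k,N},\mu_0^{\otimes k})\le kw_0$. Hence (a), (c) and exchangeability give
$$\|\mu_1^{k,N}-\mu_1^{\otimes k}\|_{var}\le k\varphi(1)w_0+kg(1)\{w_0+h_0\Delta(N)\}\int_0^1\varphi(s)\dd s.$$
Use this with the laws at time $t-1$ as initial laws, and apply (d).
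\end{proof}

\end{document}
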